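\documentclass[onecolumn,amsmath,amssymb,aps]{revtex4-2}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\sP}{\sigma_{\rm P}}
\newcommand{\ren}{{\rm ren}}

\begin{document}

\title{An exact chiral Planar Hall Effect in Dirac materials under parallel non-uniform fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the equilibrium planar Hall current of massless (3+1) Dirac fermions in static parallel fields $B(x)\hat{\mathbf z}$ and $E(z)\hat{\mathbf z}$. The profiles, the temperature and the chemical potential are arbitrary, and no expansion in either field is made. The electric current along $x$ vanishes. A non-zero value reported earlier for one supersymmetric mode comes from a spinor that solves only the squared Dirac equation. The filled Dirac sea, however, carries a chiral current along $x$, whose flux depends on the electrostatic potential only through its two asymptotic values. For $B>0$ in the quantum limit, this flux is the voltage times a conductivity that we express through the supersymmetric zero modes. When the magnetic field changes from $B_-$ to $B_+$, the integrated response is independent of the shape of both profiles, and in the quantum limit it equals $(e^2/4\pi h)\ln(B_-/B_+)$. For a P\"oschl-Teller field the conductivity is exactly $-(e^2/4\pi h)\,\partial_x\ln B$.
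\end{abstract}

\keywords{Dirac Equation, Chiral Anomaly, Planar Hall Effect, Supersymmetric Quantum Mechanics.}
\maketitle

\section{Introduction}

Few responses of electrons to external fields are independent of the details of those fields. The quantized Hall conductance is the best known~\cite{Klitzing}. In three-dimensional Dirac materials a similar role is played by the chiral anomaly, through which parallel electric and magnetic fields transfer charge between the two chiralities~\cite{NN}. The anomaly underlies the chiral magnetic and chiral separation effects~\cite{FKW,MZ}. Combined with scattering, it also produces the Planar Hall Effect (PHE), a transverse response in the plane of the applied fields~\cite{Burkov,Nandy}, which becomes chirality dependent in inhomogeneous Weyl semimetals~\cite{Ghosh}.

P\'erez-Pedraza, Garc\'ia-Mu\~noz and Raya asked whether non-uniform fields alone can produce a chiral PHE in a clean material~\cite{PGR}. They applied Supersymmetric Quantum Mechanics (SUSY-QM) to parallel fields $B(x)\hat{\mathbf z}$ and $E(z)\hat{\mathbf z}$. For one pair of profiles with tuned amplitudes they obtained a mode of zero energy and wavenumber, and reported a current along $x$. The method was later applied to single-particle states of a slab in a uniform magnetic field~\cite{PMU}. On the many-body side, the currents \emph{along} a non-uniform magnetic field have been studied in the absence of an electric field~\cite{Sitenko}. For a uniform magnetic field and a weak modulated electric field, the higher Landau levels were recently shown to contribute to the local anomaly~\cite{Hattori}. In the related problem of anomaly inflow~\cite{CH}, the inflowing current near a defect has been resolved to first order in the gauge field~\cite{Chandra}, and its profile has been tied to that of the zero mode~\cite{HR}. We know of no calculation of the transverse many-body current when both fields are non-uniform and of arbitrary strength.

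In this work we carry out that calculation, with the following results.
\begin{enumerate}
\item For arbitrary profiles, the equilibrium electric current along $x$ is zero, and the flux of the chiral current obeys the exact law~\eqref{law}.
\item For a positive magnetic field in the quantum limit, the flux is proportional to the voltage, with the conductivity~\eqref{sigma}.
\item For a magnetic step, the integrated response depends only on the asymptotic values of $B$ and of the electrostatic potential, at any temperature and doping, Eqs.~\eqref{corner} and~\eqref{universal}.
\item Among positive fields of finite total variation on the line, only the uniform ones have vanishing conductivity, Eq.~\eqref{positive}.
\end{enumerate}
The chiral PHE sought in Ref.~\cite{PGR} therefore exists and needs no tuning, although it is not carried by the mode proposed there.

The article is organized as follows. In Sec.~\ref{S2} we separate the Dirac equation and define the current. The general law is derived in Sec.~\ref{S3}, and Sec.~\ref{S4} treats positive magnetic fields. In Sec.~\ref{S5} we apply the results to P\"oschl-Teller-like potentials, including those of Ref.~\cite{PGR}. Section~\ref{S6} contains our conclusions.

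\section{Dirac equation in electromagnetic fields}\label{S2}

We set $\hbar$, the Fermi velocity and the carrier charge equal to one. With Pauli matrices $\tau_i$ acting on chirality and $\sigma_i$ on spin, the Hamiltonian is
\begin{equation}
H_M=\tau_z\,\boldsymbol\sigma\cdot(\mathbf p-\mathbf A)+M\tau_x+\phi .
\end{equation}
The material corresponds to $M=0$, and a non-zero $M$ will serve only as a regulator. The electric and chiral current densities are
\begin{equation}
\mathbf j=\mathbf j_R+\mathbf j_L=\Psi^\dagger\tau_z\boldsymbol\sigma\Psi,\qquad
\mathbf j_5=\mathbf j_R-\mathbf j_L=\Psi^\dagger\boldsymbol\sigma\Psi .
\end{equation}

\subsection{Parallel electromagnetic fields}

Let $\mathbf A=A(x)\hat{\mathbf y}$ and $\phi=\phi(z)$, so that $B=A'$ and $E=-\phi'$. The function $A$ is smooth on an open interval $X$. The function $\phi$ is smooth on the line, is bounded together with its first three derivatives, and has limits $\phi_\pm$ as $z\to\pm\infty$. The voltage is $V=\phi_--\phi_+$.

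For wavenumber $k$ along $y$, introduce the superpotential $W=A(x)-k$ and the transverse operator
\begin{equation}
D_k=\sigma_xp_x-\sigma_yW=\begin{pmatrix}0&iL^+\\-iL^-&0\end{pmatrix},\qquad L^\mp=\pm\partial_x+W .
\end{equation}
We assume that $D_k$ is essentially self-adjoint on smooth spinors of compact support. This is automatic on the line. At a finite endpoint it holds if $|A|\simeq S/d$ with $S\ge1/2$, where $d$ is the distance to the endpoint. The square of $D_k$ is ${\rm diag}(H^-,H^+)$, with the SUSY partners
\begin{equation}
H^\mp=L^\pm L^\mp=-\partial_x^2+W^2\mp B .
\end{equation}
Their positive eigenvalues $m_n^2(k)$, $n\ge1$, have real normalized eigenfunctions satisfying
\begin{equation}\label{inter}
L^-\chi_n^-=m_n\chi_n^+,\qquad L^+\chi_n^+=m_n\chi_n^- .
\end{equation}
If there is continuous spectrum, sums over $n$ stand for the corresponding spectral integrals. Zero modes of $D_k$ have their spin along $z$ and contribute nothing to the currents along $x$.

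The separation of variables is standard~\cite{BG,PMU}. In the channel $(k,n)$ we write the spinor of each chirality as $(\chi_n^-\zeta_1,\,-i\chi_n^+\zeta_2)^T$, with $\zeta=\zeta(z)$. Then $D_k$ acts on $\zeta$ as $m_n\sigma_x$, and
\begin{equation}
H_M=\Gamma_3\,p_z+\tilde m_n\Gamma_1+\phi,\qquad \tilde m_n=\sqrt{m_n^2+M^2},
\end{equation}
where
\begin{equation}
\Gamma_1=\frac{m_n\tau_z\sigma_x+M\tau_x}{\tilde m_n},\qquad
\Gamma_2=\frac{m_n\sigma_y+M\tau_y\sigma_z}{\tilde m_n},\qquad
\Gamma_3=\tau_z\sigma_z .
\end{equation}
These matrices obey the Pauli algebra. Each channel thus consists of two copies of $h(\tilde m_n)$, where
\begin{equation}
h(m)=\sigma_zp_z+m\sigma_x+\phi(z).
\end{equation}

\subsection{Current densities}

In the channel $(k,n)$, the densities $j_5^x$ and $j^x$ are the bilinears in $\zeta$ with matrices $\chi_n^+\chi_n^-\sigma_y$ and $\chi_n^+\chi_n^-\tau_z\sigma_y$, respectively. A solution of $h(m)\zeta=\varepsilon\zeta$ satisfies $\zeta'=[i(\varepsilon-\phi)\sigma_z+m\sigma_y]\zeta$. For $M=0$, the right-handed state $\zeta$ and its left-handed partner $\sigma_y\zeta$ therefore carry
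\begin{equation}\label{single}
j^x_{R,L}=\pm\frac{\chi_n^+\chi_n^-}{2m_n}\,\partial_z(\zeta^\dagger\zeta).
\end{equation}
No bound state has a net flux through a plane of constant $x$. Such a flux has to come from the continuum.

Consider equilibrium at temperature $T>0$ and electrochemical potential $\mu_F$. The limit $T\to0$ will always be taken last. Let $G$ be the kernel of $(h(m)-\mu_F-i\omega)^{-1}$, where $\omega$ runs over the odd multiples of $\pi T$. The thermal density of $\sigma_y$ for $h(m)$ is
\begin{equation}
P(m,z)=-T\sum_\omega\tr[\sigma_yG(z,z)] .
\end{equation}
The jump of $G$ across the diagonal is proportional to $\sigma_z$, so it affects neither this trace nor $\tr G$.

The thermal state of a channel is a combination of $1,\Gamma_1,\Gamma_2,\Gamma_3$. All four are trace-orthogonal to $\tau_z\sigma_y$, and hence
\begin{equation}\label{zero}
j^x(x,z)=0
\end{equation}
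channel by channel. The matrix $\sigma_y$ overlaps only with $\Gamma_2$, so the channel contributes $2\chi_n^+\chi_n^-(m_n/\tilde m_n)P(\tilde m_n,z)$ to $j_5^x$. For a function $F(m)$, define
\begin{equation}
\langle F\rangle=\int\frac{dk}{2\pi}\sum_n2m_n\chi_n^+(x)\chi_n^-(x)F(m_n),\qquad
\langle F\rangle_\ren=\lim_{M\to\infty}\big\langle F(m)-F(\sqrt{m^2+M^2})\big\rangle .
\end{equation}
The chiral current, renormalized by the Pauli-Villars prescription, is then
\begin{equation}\label{def}
j_5^x(x,z)=\langle P(m,z)/m\rangle_\ren .
\end{equation}
The existence of this limit is part of what we prove next.

\section{Planar Hall current for arbitrary profiles}\label{S3}

\subsection{Electric sector}

Put $u(z)=\mu_F-\phi(z)$ and $u_\pm=\mu_F-\phi_\pm$, so that $u'=E$ and $u_+-u_-=V$. The charge density of a free one-dimensional Dirac gas is
\begin{equation}
q(m,u)=\int\frac{dp}{2\pi}\,[f(\varepsilon_p-u)-f(\varepsilon_p+u)],\qquad \varepsilon_p=\sqrt{p^2+m^2},
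\end{equation}
with $f(\varepsilon)=(e^{\varepsilon/T}+1)^{-1}$. In particular $q(0,u)=u/\pi$. We also define
\begin{equation}
N(m,z)=-T\sum_\omega[\tr G(z,z)-i\sgn\omega].
\end{equation}
We claim that
\begin{subequations}\label{claims}
\begin{align}
&2mP=\partial_zN,\label{c1}\\
&P=-\frac{E}{2\pi m}+O(m^{-3}),\qquad N=-\frac u\pi+O(m^{-2})\qquad(m\ge1),\label{c2}\\
&P=O(1),\qquad N=O(m^2)\qquad(m\le1),\label{c3}\\
&N(m,z)\to q(m,u_\pm)-u_\pm/\pi\qquad(z\to\pm\infty).\label{c4}
\end{align}
\end{subequations}
The error terms are uniform in $z$. In this subsection, constants depend only on $T$, $\mu_F$ and $\phi$.

Fix a point $z_0$ and set
\[
v=u(z_0)+i\omega,\qquad \Omega=\sqrt{m^2-v^2}\quad({\rm Re}\,\Omega>0),\qquad R=\sqrt{m^2+\omega^2}.
\]
With the potential frozen at $\phi(z_0)$, the resolvent kernel at separation $s$ is
\begin{equation}
G_0(s)=\frac{e^{-\Omega|s|}}{2\Omega}\,(v+m\sigma_x+i\Omega\sgn(s)\,\sigma_z).
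\end{equation}
Since ${\rm Re}\,\Omega\ge|\omega|\ge\pi T$ and $({\rm Re}\,\Omega)^2\ge R^2-u^2$, we have ${\rm Re}\,\Omega\ge cR$ and $|G_0(s)|\le Ce^{-cR|s|}$. The spectrum of $h(m)$ is real and avoids $|\varepsilon|<m-\sup|\phi|$, so the operator norm of $G$ is at most $C/R$.

With $U=\phi-\phi(z_0)$, the resolvent identity reads
\begin{equation}\label{born}
G=G_0-G_0UG_0+G_0UGUG_0 .
\end{equation}
Because $|U(z_0+s)|\le C|s|$, the function $U(z_0+s)G_0(\pm s)$ has $L^2$ norm $O(R^{-3/2})$. The last term of Eq.~\eqref{born} at $(z_0,z_0)$ is therefore $O(R^{-4})$. In the middle term we use
\[
G_0(-s)G_0(s)=\frac{m\,e^{-2\Omega|s|}}{2\Omega^2}\,(m+v\sigma_x+\Omega\sgn(s)\,\sigma_y).
\]
By parity, the linear Taylor term of $U$ drops out of $\tr G$, and the quadratic one drops out of $\tr\sigma_yG$. Thus
\begin{equation}\label{diag}
\tr G(z_0,z_0)=\frac v\Omega+O(R^{-3}),\qquad
\tr\sigma_yG(z_0,z_0)=\frac{mE(z_0)}{2\Omega^3}+O(R^{-4}).
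\end{equation}
To sum the leading terms, note that
\[
\frac v\Omega-i\sgn\omega=\int\frac{dp}{2\pi}\left[\frac{2v}{\varepsilon_p^2-v^2}-\frac{2v}{p^2-v^2}\right].
\]
The sum over $\omega$ and the integral over $p$ converge absolutely. The partial fraction series of $f$, followed by a derivative in $u$, gives
\begin{equation}\label{mats}
-T\sum_\omega\Big[\frac v\Omega-i\sgn\omega\Big]=q(m,u)-\frac u\pi,\qquad
T\sum_\omega\frac{m^2}{\Omega^3}=\frac1\pi-\partial_uq .
\end{equation}
Both $q$ and $\partial_uq$ decay exponentially with $m$. Equations~\eqref{diag} and~\eqref{mats} now give Eq.~\eqref{c2} and the first bound in Eq.~\eqref{c3}.

For the second bound, expand $G$ to second order in $m\sigma_x$ about the massless resolvent. That resolvent is a diagonal matrix, is bounded by $e^{-|\omega||z-z'|}$, and has trace $i\sgn\omega$ at coincident points. The first-order term is traceless, and the remainder is at most $Cm^2/\omega^2$. Hence $N=O(m^2)$.

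As $z_0\to\pm\infty$, the bounded function $U(z_0+s)$ tends to zero for each $s$. The last two terms of Eq.~\eqref{born} then vanish for each $\omega$, and Eq.~\eqref{diag} dominates the frequency sum. This proves Eq.~\eqref{c4}.

Finally, let $w=\mu_F+i\omega$. Off the diagonal,
\[
\partial_zG=[i(w-\phi(z))\sigma_z+m\sigma_y]\,G,\qquad
\partial_{z'}G=G\,[-i(w-\phi(z'))\sigma_z+m\sigma_y].
\]
It follows that $\partial_z\tr G(z,z)=2m\tr\sigma_yG(z,z)$. Summing over $\omega$ gives Eq.~\eqref{c1}, which is the static axial Ward identity in (1+1) dimensions.

\subsection{Magnetic sector}

Fix $x\in X$, on which constants may now depend. For $a\ge1$ let $K=(D_k-ia)^{-1}$ and $R_a=\sqrt{W(x)^2+a^2}$. When $W$ is frozen at $x$, the resolvent kernels at $\pm ia$ are
\[
K_0^\pm(s)=\frac{e^{-R_a|s|}}{2R_a}\,(\pm ia-W\sigma_y+iR_a\sgn(s)\,\sigma_x).
\]
Multiply $K_0^\pm(x'-x)$ by a fixed smooth cutoff, compactly supported in $X$ and equal to one near $x$, and call the result $Y_\pm(x')$. The difference $W(x')-W(x)$ does not depend on $k$. Therefore
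\[
(D_k\mp ia)Y_\pm=\delta_x+r_\pm,\qquad |r_\pm(x')|\le C|x'-x|\,e^{-R_a|x'-x|},
\]
uniformly in $k$ and $a$. Applying $K$ and its adjoint gives
\[
K(x,x)=K_0^+(0)-\int Y_-^\dagger r_++\int r_-^\dagger Kr_+ .
\]
The second term is $O(R_a^{-2})$. The third is $O(R_a^{-3}/a)$, because $\|K\|\le1/a$. Taking traces with $1$ and with $\sigma_y$, we obtain
\begin{align}
\tr(D_k^2+a^2)^{-1}(x,x)&=R_a^{-1}+O(a^{-1}R_a^{-2}),\label{m1}\\
\gamma_k(a)\equiv\big[L^-(H^-+a^2)^{-1}+L^+(H^++a^2)^{-1}\big](x,x)&=W/R_a+O(R_a^{-2}).\label{m2}
\end{align}

Subtract from Eq.~\eqref{m1} the same equation at $2a$, and integrate over $k$. The right side is bounded uniformly in $a$. On the left all modes have positive weight, at least $3/(10a^2)$ if $m_n\le a$. Hence
\begin{equation}\label{dos}
\int dk\sum_{m_n\le a}\big[\chi_n^+(x)^2+\chi_n^-(x)^2\big]\le Ca^2 .
\end{equation}
Consequently $\langle F_1\rangle$ converges absolutely whenever
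\begin{equation}\label{decay}
m|F_1(m)|\le C(1+m)^{-3}.
\end{equation}
For such functions, dominated convergence gives $\langle F_1\rangle_\ren=\langle F_1\rangle$.

Next, Eq.~\eqref{inter} implies
\[
\big\langle(m^2+a^2)^{-1}-(m^2+b^2)^{-1}\big\rangle=\int\frac{dk}{2\pi}\,[\gamma_k(a)-\gamma_k(b)].
\]
The function $W/R_a-W/R_b$ is odd in $W$ and integrable, so its integral over $k$ vanishes. By Eq.~\eqref{m2}, $\int dk\,[\gamma_k(b)-W/R_b]=O(1/b)$. Letting $b\to\infty$, we find
\begin{equation}\label{tail}
\big\langle(m^2+a^2)^{-1}\big\rangle_\ren=\int\frac{dk}{2\pi}\Big[\gamma_k(a)-\frac W{R_a}\Big].
\end{equation}

\subsection{The planar Hall law}

By Eqs.~\eqref{c2} and~\eqref{c3}, the functions $P/m$ and $N/2m^2$ both have the form $c(z)/(m^2+1)+F_1(m,z)$, where $F_1$ obeys Eq.~\eqref{decay} uniformly in $z$. The coefficients $c$ are $-E/2\pi$ and $-u/2\pi$, respectively. Both renormalized brackets therefore exist, and Eq.~\eqref{c1} can be integrated in $z$ under the bracket. This gives
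\begin{equation}\label{local}
j_5^x(x,z)=\partial_z\big\langle N(m,z)/2m^2\big\rangle_\ren .
\end{equation}
By dominated convergence, the limit~\eqref{c4} also passes under the bracket. The chiral flux through the plane at $x$, per unit length along $y$, is thus
\begin{equation}\label{law}
\boxed{\;I_5(x)\equiv\int_{-\infty}^{\infty}j_5^x\,dz=\Pi(x,u_+)-\Pi(x,u_-),\qquad
\Pi(x,u)=\Big\langle\frac{q(m,u)-u/\pi}{2m^2}\Big\rangle_\ren .\;}
\end{equation}
The function $\Pi$ involves only the temperature and the magnetic profile. Wells, barriers and Klein tunneling regions of $\phi$ have no effect on the flux. The magnetic field may change sign, and no spectral gap has been assumed.

\section{Confining case: positive magnetic fields}\label{S4}

\subsection{Conductivity from the zero modes}

Suppose that $B\ge B_{\min}>0$ and that $A$ maps $X$ onto the real line. Since $H^+=H^-+2B$, there is a gap
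\[
\Delta\equiv\inf_{k,n}m_n(k)\ge\sqrt{2B_{\min}} .
\]
For each $k$ there is one normalized zero mode $\chi_0\propto\exp(-\int W)$~\cite{AC}. We introduce its cumulative probability and the total zero-mode density,
\begin{equation}
C_k(x)=\int_{x'<x}\chi_0(x')^2\,dx',\qquad \rho_0(x)=\int\frac{dk}{2\pi}\,\chi_0(x)^2 .
\end{equation}

The gap allows us to put $a=0$ in Eq.~\eqref{tail}, and supersymmetry then sums the excited channels in closed form. The operator $\mathcal S=L^+(H^+)^{-1}$ is the right inverse of $L^-$ whose range is orthogonal to $\chi_0$. These two properties determine its kernel,
\begin{equation}
\mathcal S(x,x')=\frac{\chi_0(x)}{\chi_0(x')}\,[\theta(x-x')-1+C_k(x')] .
\end{equation}
At $a=0$ the operator in Eq.~\eqref{m2} is $\mathcal S^T+\mathcal S$, so $\gamma_k(0)=2C_k(x)-1$. Also $W/R_0=\sgn W$. Equation~\eqref{tail} becomes $\langle m^{-2}\rangle_\ren=-2\pi\sP(x)$, where
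\begin{equation}\label{sigma}
\boxed{\;\sP(x)=\frac1{2\pi^2}\int dk\,\big[\theta(A(x)-k)-C_k(x)\big] .\;}
\end{equation}
It follows that
\begin{equation}\label{Pi}
\Pi(x,u)=\sP(x)\,u+\big\langle q(m,u)/2m^2\big\rangle .
\end{equation}
If $|u|<\Delta$, the last term is exponentially small in $1/T$, by Eq.~\eqref{dos}. In the quantum limit we therefore have
\begin{equation}\label{ohm}
I_5(x)=\sP(x)\,V\qquad(T\to0,\quad|u_\pm|<\Delta).
\end{equation}
This linear relation is exact. Only the asymptotic values of $\phi$ are restricted, and the electric field in between may be arbitrarily strong.

Differentiating Eq.~\eqref{sigma} shows the origin of the effect:
\begin{equation}\label{balance}
\sP'(x)=\frac{B(x)-2\pi\rho_0(x)}{2\pi^2}.
\end{equation}
The zero modes carry the longitudinal chiral current $\rho_0u/\pi$~\cite{MZ,Sitenko}, whose divergence is $\rho_0E/\pi$. Adding $\sP'E$ gives $EB/2\pi^2$, the correct anomaly. In a non-uniform field $\rho_0$ differs from $B/2\pi$, and the higher Landau levels make up the difference with a transverse current. This is the inflow mechanism of Refs.~\cite{CH,Chandra,HR}, acting here on a continuum of zero modes.

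\subsection{Magnetic steps}

Now let $X$ be the line, and assume in addition that $B(x)\to B_\pm$ as $x\to\pm\infty$. Write $B_{\max}=\sup B$. We calculate the integrated current
\[
\mathcal J=\int dx\,I_5(x)=\int dx\int dz\,j_5^x .
\]

Define $x_k$ by $A(x_k)=k$, and put $\xi=x-x_k$, so that $B_{\min}\le W/\xi\le B_{\max}$. The two terms of Eq.~\eqref{Pi} are $(u/2\pi^2)\int dk\,y_k^{(1)}$ and $(1/2\pi)\int dk\,y_k^{(2)}$, with
\[
y_k^{(1)}=\theta(\xi)-C_k(x),\qquad
y_k^{(2)}=\sum_n\chi_n^+\chi_n^-\,\frac{q(m_n,u)}{m_n}.
\]
Regarded as functions of $\xi$, both families have two properties:
\begin{enumerate}
\item[(a)] $\int_{|\xi|>t}|y_k|\,d\xi\le C/(1+t^2)$ for $t\ge0$, uniformly in $k$.
\item[(b)] As $k\to\pm\infty$, $y_k$ converges in $L^1$ to the corresponding function $y_\pm$ for the uniform field $B_\pm$.
\end{enumerate}
For $y^{(1)}$, both follow from the explicit zero mode, which obeys $\chi_0^2\le Ce^{-B_{\min}\xi^2}$. For $y^{(2)}$, comparison of $H^+$ with harmonic oscillators gives $2nB_{\min}\le m_n^2\le2nB_{\max}$. The eigenvalue equations give $B_{\min}^2\|\xi\chi_n^\pm\|^2\le m_n^2+B_{\max}$. These bounds and the exponential decay of $q$ prove (a). The potentials $W^2\mp B$ converge locally uniformly in $\xi$ under a uniform quadratic confinement. Their simple eigenvalues and the eigenfunctions therefore converge, which proves (b).

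Exchanging the integrals over $x$ and $k$ produces boundary terms:
\[
\int_{l_1}^{l_2}dx\int dk\,y_k=\int_{A(l_1)}^{A(l_2)}dk\int d\xi\,y_k+b(l_2)-b(l_1),
\]
\[
b(l)=\int dk\int d\xi\,y_k(\xi)\,[\theta(l-x_k-\xi)-\theta(l-x_k)] .
\]
Change variables from $k$ to $t=l-x_k$, with $|dk|=B(x_k)|dt|$. The last bracket vanishes unless $|\xi|\ge|t|$, so (a) and (b) justify dominated convergence. Since $\int dt\,[\theta(t-\xi)-\theta(t)]=-\xi$, we obtain
\begin{equation}\label{bdry}
b(\pm\infty)=-B_\pm\int\xi\,y_\pm(\xi)\,d\xi .
\end{equation}

Let an overline denote the average with weight $\chi_0^2$. For the first family,
\[
\int y_k^{(1)}d\xi=\overline\xi=\tfrac12\,\partial_k\ln Z_k,\qquad
Z_k=\int dx\,\exp\Big(-2\int_{x_k}^xW\Big),
\]
and $Z_k\to\sqrt{\pi/B_\pm}$ as $k\to\pm\infty$. The boundary term~\eqref{bdry} equals $-1/4$ at both ends and cancels. Thus
\begin{equation}\label{log}
\int\sP(x)\,dx=\frac1{8\pi^2}\ln\frac{B_-}{B_+}.
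\end{equation}
For the second family, the Hellmann-Feynman theorem gives $\partial_km_n=-\int\chi_n^+\chi_n^-\,dx$, so that
\[
\int y_k^{(2)}d\xi=\partial_k\sum_n\int_{m_n}^\infty q(m,u)\,\frac{dm}m .
\]
In a uniform field $\int\xi\chi_n^+\chi_n^-\,d\xi=m_n/2B$. The boundary term is then $-\frac12\sum_nq(m_n,u)$, evaluated on the Landau levels of $B_\pm$.

Collecting the terms, at any temperature and doping,
\begin{equation}\label{corner}
\boxed{\;\mathcal J=\mathcal M(B_+,u_+)-\mathcal M(B_+,u_-)-\mathcal M(B_-,u_+)+\mathcal M(B_-,u_-),\;}
\end{equation}
where
\begin{equation}
\mathcal M(B,u)=-\frac{u\ln B}{8\pi^2}+\frac1{2\pi}\sum_{n\ge1}\left[\int_{\sqrt{2nB}}^\infty q(m,u)\,\frac{dm}m-\frac12\,q(\sqrt{2nB},u)\right].
\end{equation}
Neither profile appears in this formula. As $T\to0$, the second term of $\mathcal M$ becomes the finite sum
\begin{equation}
\frac{\sgn u}{2\pi^2}\sum_{0<2nB<u^2}\left[|u|\operatorname{arccosh}\frac{|u|}{\sqrt{2nB}}-\frac32\sqrt{u^2-2nB}\right],
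\end{equation}
which describes quantum oscillations of the effect. The sums are empty when $u_\pm^2<2\min(B_+,B_-)$. In that regime, restoring units,
\begin{equation}\label{universal}
\boxed{\;\frac{\mathcal J}V=\frac{e^2}{4\pi h}\,\ln\frac{B_-}{B_+}.\;}
\end{equation}
The Fermi velocity drops out, because it multiplies the current and divides the potential.

\subsection{Only a uniform field has zero conductivity}

Equation~\eqref{log} says nothing about the size of $\sP$ when $B_+=B_-$. To cover this case, assume also that $B'$ is integrable, and let $s_k^2$ be the variance of $x$ with weight $\chi_0^2$. Then $\partial_k\overline\xi=2s_k^2-1/B(x_k)$, and
\[
\int y_k^{(1)}\,(1/B)'\,dx=\overline{1/B}-\frac1{B(x_k)}=\overline{1/B}-2s_k^2+\partial_k\overline\xi .
\]
We integrate over $k$. The Gaussian bound on $y_k^{(1)}$ justifies Fubini's theorem, and $\overline\xi\to0$ at both ends. The result is
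\begin{equation}\label{positive}
-2\pi^2\int\sP\,\frac{B'}{B^2}\,dx=\int dk\,\big[\overline{1/B}-2s_k^2\big]\ \ge\ 0 .
\end{equation}
The integrand is non-negative by the Brascamp-Lieb variance inequality~\cite{BL}. A related use of convexity, for determinants on the sphere, appears in Ref.~\cite{Berman}.

We need the case of equality, so we recall the proof in SUSY form. Let $g=(H^+)^{-1}\chi_0$. The function $(x-\overline x)\chi_0$ is orthogonal to $\chi_0$ and is mapped to $\chi_0$ by $L^-$. It therefore equals $L^+g$, and
\[
s_k^2=\|L^+g\|^2=\int g\chi_0=\|L^-g\|^2+2\int Bg^2 .
\]
Combining these expressions gives
\[
\tfrac12\,\overline{1/B}-s_k^2=\|L^-g\|^2+\int\frac{(\chi_0-2Bg)^2}{2B}.
\]
The right side vanishes only if $g$ is proportional to $\chi_0$ and equal to $\chi_0/2B$, that is, only if $B$ is constant.

Hence the inequality~\eqref{positive} is strict for every non-uniform field in this class, and $\sP$ cannot vanish identically. For $V>0$ the chiral current flows, on this weighted average, toward the weaker field. For a uniform field $\sP=0$ by symmetry.

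\section{P\"oschl-Teller-like potentials}\label{S5}

\subsection{A conductivity in closed form}

On the strip $|\nu x|<\pi/2$, take
\begin{equation}
A=\frac{B_0}\nu\tan(\nu x),\qquad B=B_0\sec^2(\nu x),\qquad S=\frac{B_0}{\nu^2}\ge\frac12 .
\end{equation}
Here $\chi_0^2\propto\cos^{2S}(\nu x)\,e^{2kx}$. We use two standard integrals [Eqs.~(5.12.5) and (5.13.2) of Ref.~\cite{DLMF}]:
\begin{align*}
\int_X\cos^{2S}(\nu x)\,e^{2kx}\,dx&=\frac{\pi\,\Gamma(2S+1)}{4^S\nu\,|\Gamma(S+1+ik/\nu)|^2},\\
\int|\Gamma(S+1+ik/\nu)|^2\,e^{2kx}\,dk&=\frac{2\pi\nu\,\Gamma(2S+2)}{(2\cos\nu x)^{2S+2}} .
\end{align*}
They give $2\pi\rho_0=(B_0+\nu^2/2)\sec^2(\nu x)$. Parity implies $\sP(0)=0$, so Eq.~\eqref{balance} integrates to
\begin{equation}\label{PT}
\sP(x)=-\frac{\nu\tan(\nu x)}{4\pi^2}=-\frac{\partial_x\ln B}{8\pi^2}.
\end{equation}
The conductivity does not depend on $B_0$. With $\phi=-(V/2)\tanh(\mu z)$, for example, both fields are of P\"oschl-Teller type, and Eq.~\eqref{ohm} applies whenever $|\mu_F|+|V|/2<\sqrt{2B_0}$.

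Equation~\eqref{PT} agrees with the known gradient expansion of the lowest Landau level density, $\rho_0\simeq B/2\pi+(\ln B)''/8\pi$~\cite{Klevtsov}. For general profiles that expansion is only asymptotic. We have not used it, and Eqs.~\eqref{log} and~\eqref{PT} are exact.

\subsection{The secant potentials}

The potentials of Ref.~\cite{PGR} are $A=\nu S_A\sec(\nu x)$ and $\phi=\mu S_\phi\sech(\mu z)$. We take $S_A\ge1/2$ and $S_\phi>1/2$. At zero energy and wavenumber, the unnormalized eigenfunctions used there are
\begin{equation}
\chi^\mp=\cos^{S_A}(\nu x)\sqrt{1\pm\sin\nu x},\qquad
\zeta^\pm=\sech^{S_\phi}(\mu z)\sqrt{1\pm i\sinh\mu z}.
\end{equation}
Direct differentiation gives
\[
L^\mp\chi^\mp=\nu(S_A+\tfrac12)\chi^\pm,\qquad
(\partial_z\mp i\phi)\zeta^\pm=\mp i\mu(S_\phi-\tfrac12)\zeta^\mp ,
\]
and the tuning condition is $\nu(S_A+\frac12)=\mu(S_\phi-\frac12)$.

The spinor in the arXiv version of Ref.~\cite{PGR} has chiral components $(\chi^-\zeta^+,\chi^+\zeta^-)^T$ and $(\chi^-\zeta^-,-\chi^+\zeta^+)^T$. Its current $j^x$ is proportional to the positive function
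\[
J(x,z)=2\cos^{2S_A+1}(\nu x)\,\sech^{2S_\phi}(\mu z).
\]
The flux $\int J\,dz$ depends on $x$, which the continuity equation forbids for a stationary state localized in $z$. That spinor therefore solves the squared equation but not the Dirac equation itself.

The first-order equation requires a relative factor $\pm i$ between the spin components, as is also found for the slab in Ref.~\cite{PMU}. The solutions are
\begin{equation}
\psi_R=\begin{pmatrix}\chi^-\zeta^-\\ i\chi^+\zeta^+\end{pmatrix},\qquad
\psi_L=\begin{pmatrix}\chi^-\zeta^+\\ -i\chi^+\zeta^-\end{pmatrix},
\end{equation}
and they carry
\begin{equation}
j^y_{R,L}=J,\qquad j^x_{R,L}=\mp J\sinh(\mu z).
\end{equation}
The current reported along $x$ thus points along $y$, the ordinary Hall direction. The $x$ components are opposite for the two chiralities and have no net flux, in agreement with Eq.~\eqref{single}.

Including all other states does not change this conclusion. These potentials have $\phi_+=\phi_-$, so Eqs.~\eqref{zero} and~\eqref{law} give $j^x=0$ and $I_5=0$ for every $T$ and $\mu_F$. A net chiral flux requires a voltage drop.

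\section{Conclusions}\label{S6}

Parallel non-uniform fields produce a chiral PHE in a clean Dirac material. The two chiralities flow in opposite directions, perpendicular to both fields and along the direction in which the magnetic field varies. In the quantum limit the effect belongs to the filled Dirac sea, and supersymmetry expresses it through the zero modes alone. The flux is independent of the shape of the electric profile. For a magnetic step, the integrated current is also independent of the shape of the magnetic profile.

These results concern non-interacting fermions in equilibrium in prescribed fields. Screening, disorder and intervalley scattering are not included. For a true magnetic field the current is chiral and carries no charge, although for Dirac spinors it is also a spin polarization along $x$. Since $j_5^x$ is odd in $A$, a strain-induced potential with opposite signs at the two nodes~\cite{Grushin} makes the two contributions add. Our formulas then give the covariant electric current of the cones, to which the usual Bardeen-Zumino term must be added~\cite{Landsteiner}. Whether the coefficient in Eq.~\eqref{universal} survives interactions remains open.

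\end{document}
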